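# Catalan covers are nilpotent covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Guruswami and Putterman proved that Catalan covers and Abelian covers coincide in 3-partite hypergraphs, and that this fails in arity 4. We extend their equivalence to every arity $r\ge 3$: Catalan covers coincide with nilpotent covers of class $2^{r-3}$. The class must grow exponentially with $r$. It follows that every finite relation with a possibly infinite Mal'tsev extension has an extension in a finite nilpotent group, and hence has linear non-redundancy. This proves a conjecture of Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlström, previously known for Boolean domains and for arity at most 3.

## 1. Introduction

Let $H\subseteq V_1\times\dots\times V_r$ be a finite $r$-partite hypergraph and let $t\in V_1\times\dots\times V_r$. Call $t$ *Catalan-derivable* from $H$ if there are $h_1,\dots,h_k\in H$, with repetition allowed, such that for each $i$ the word formed by their $i$-th entries reduces to $t_i$ by deleting adjacent equal pairs.

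Let $P=F(V_1)\times\dots\times F(V_r)$ be the product of the free groups on the parts. Then $t$ is Catalan-derivable if and only if $t\in\langle H\rangle\le P$. Indeed, a derivation gives $t=h_1h_2^{-1}h_3\cdots h_k$. Conversely, imposing $v^2=1$ for every vertex turns an expression for $t$ into a derivation.

Write $\gamma_d$ for the lower central series. Call $t$ *$c$-derivable* if $t\in\langle H\rangle\gamma_{c+1}(P)$. The hypergraph has a *Catalan cover* if some $h\in H$ is Catalan-derivable from $H\setminus\{h\}$. It has a *class-$c$ cover* if some $h$ is $c$-derivable from $H\setminus\{h\}$. Class-1 covers are the Abelian covers of [5].

A *Mal'tsev extension* of $R\subseteq D^r$ is a relation $S$ on a possibly infinite superset of $D$ such that $R=S\cap D^r$ and $S$ is preserved by an operation satisfying $\varphi(x,y,y)=\varphi(y,y,x)=x$. The *non-redundancy* $\mathrm{NRD}(R,n)$ is the largest number of $R$-constraints on $n$ variables none of which is implied by the others.

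### Previous results

- For $r\le3$, Abelian and Catalan covers coincide. For $r=4$ they do not (Brakensiek, Guruswami and Putterman [5, Theorems 1.2 and 1.3]).
- A *finite* Mal'tsev extension gives $\mathrm{NRD}(R,n)=O(n)$ [2, 10]. Conjecture 8.1 of [4], restated as Conjecture 1.6 in [5], says that every finite relation with a Mal'tsev extension has a finite one. It was proved for $|D|=2$ in [4] and for $r\le 3$ in [5].
- Some relations of arity 6 [4] and arity 4 [5] have a Mal'tsev extension but no Abelian one. Both examples extend into groups of class 2.

### New results

**Theorem 1.** Let $r\ge3$. A tuple is Catalan-derivable from $H$ if and only if it is $2^{r-3}$-derivable. In particular, $H$ has a Catalan cover if and only if it has a class-$2^{r-3}$ cover.

For $r=3$ this is the equivalence of [5]. For $r=4$ it gives class 2, which is optimal by the example in [5].

**Theorem 2.** Let $D$ be finite, let $r\ge3$, and let $R\subseteq D^r$ have a Mal'tsev extension. Then there are a finite nilpotent group $\Gamma\supseteq D$ of class at most $2^{r-3}$ and a subgroup $S\le\Gamma^r$ with $R=S\cap D^r$. Consequently $\mathrm{NRD}(R,n)=O_R(n)$, and Conjecture 8.1 of [4] holds in every arity.

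**Corollary 3.** For each fixed $r$, the existence of a Catalan cover and the existence of a Mal'tsev extension are decidable in polynomial time.

**Theorem 4.** There is a constant $r_0$ with the following property. For all $s\ge1$ and $r\ge 4s+r_0$, some finite $r$-ary relation has a Mal'tsev extension, but has no extension that is a coset in $\Gamma^r$ with $\Gamma$ solvable of derived length at most $s$.

A nilpotent group of class less than $2^s$ has derived length at most $s$. So the optimal class in Theorems 1 and 2 lies between $2^{r/4-O(1)}$ and $2^{r-3}$.

The constant in Theorem 2 depends on $R$. We do not settle Conjecture 1.7 of [5], that $O_r(n)$ hyperedges force a Catalan cover.

### Outline

The obstruction to deriving a tuple lies in a homotopy group of a simplicial group $N(F)$, built from a free group $F$ with $r$ normal subgroups. Such constructions go back to Loday [11]. Wu [15] and Ellis–Mikhailov [7] also relate intersections of normal subgroups to homotopy groups.

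We show by induction on $r$ that passing to a nilpotent quotient of $F$ preserves this homotopy group. The base case is Curtis's connectivity theorem. The induction alternates between two steps:

1. A retraction passes from simplicial hypergraphs of smaller arity to connected hypergraphs of arity $r$.
2. Lazard elimination passes from those to simplicial hypergraphs of arity $r$.

Elimination turns commutators into generators, so we allow generators to carry weights.

## 2. Standard tools

### Simplicial groups

A map of simplicial groups is *$m$-connected* if it is bijective on $\pi_k$ for $k<m$ and surjective on $\pi_m$. The condition is vacuous for $m<0$, and it passes to retracts. We use the following facts.

**(C1)** Consider a map between two short exact sequences $A\to B\to C$ of simplicial groups. If it is $m$-connected on $B$ and $C$, it is $(m-1)$-connected on $A$. If it is $(m-1)$-connected on $A$ and $m$-connected on $B$, it is $m$-connected on $C$. Both statements follow from the five lemma.

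**(C2)** A map of simplicial abelian groups that is bijective in degrees below $m$ and surjective in degree $m$ is $m$-connected.

**(C3)** Let $X\to Y$ be a map of bisimplicial groups. Suppose that for each $q\ge 0$, the map $\pi_q(X_{s,\bullet})\to\pi_q(Y_{s,\bullet})$ of simplicial groups in $s$ is $(m-q)$-connected. Then the map of diagonals is $m$-connected. This follows by comparing Quillen's spectral sequences $\pi_s\pi_q\Rightarrow\pi_{s+q}\operatorname{diag}$ [14].

For a pointed set $Y$, let $F[Y]$ and $J[Y]$ be the free group and free monoid on $Y\setminus\{*\}$, with $*=1$. We apply functors to simplicial sets degreewise. Let $K$ be a connected pointed simplicial set.

**Curtis's theorem** ([6]; see also the introduction of [8]). The simplicial group $\gamma_dF[K]$ has $\pi_k=0$ for $k\le\lceil\log_2d\rceil$.

**The James–Milnor theorem** [9, 13]. The inclusion $J[K]\to F[K]$ is a weak equivalence. Moreover $F[K]\simeq\Omega\Sigma K$, and $K\to F[K]$ induces the suspension homomorphism.

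### Weights

A *weighted set* is a pointed set whose non-base elements have positive integer weights. A morphism is a pointed map sending each element to $*$ or to an element of the same weight. Let $Y^{(\nu)}$ consist of $*$ and the elements of weight $\nu$. It is a natural retract of $Y$.

Use the Magnus embedding $y\mapsto1+\xi_y$ of $F=F[Y]$ into noncommutative power series. Let $F^{\ge\nu}$ consist of the elements whose nonconstant monomials all have total weight at least $\nu$. Then
$$\gamma_\nu F\subseteq F^{\ge\nu},\qquad [F^{\ge\mu},F^{\ge\nu}]\subseteq F^{\ge\mu+\nu}.$$
A homomorphism preserves these filtrations if it sends each generator of weight $\nu$ into filtration $\nu$.

The Magnus–Witt theorem [3, §5] says that $F^{\ge\nu}=\gamma_\nu F$ when all weights are 1. It also identifies $\gamma_dF/\gamma_{d+1}F$, through leading terms, with the degree-$d$ part $L_d(Y)$ of the free Lie ring $L(Y)$. This has two consequences.

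**(W1)** The image of $F^{\ge\nu}\cap\gamma_dF$ in $L_d(Y)$ is the summand of weight at least $\nu$. One inclusion follows from the series. The other follows by replacing Lie brackets with group commutators.

**(W2)** The graded Lie ring $\bigoplus_\nu F^{\ge\nu}/F^{\ge\nu+1}$ is $L(Y)$, graded by weight. Indeed, (W1) shows that $F^{\ge\nu}$ is generated modulo $\gamma_{\nu+1}F$ by generators and iterated commutators of weight at least $\nu$. Now take the weight-$\nu$ terms of their series.

**Lazard elimination** [3, §2.9]. The kernel of $L(X\vee K)\to L(K)$ is the free Lie ring on the left-normed brackets $[x,u_1,\dots,u_l]$, where $l\ge0$, $x\in X\setminus\{*\}$ and $u_j\in K\setminus\{*\}$.

Call a functor *finitary* if its value on a set is the colimit of its values on the finite subsets. We need the following standard observation.

**Lemma 5.** Let $\Phi$ be a finitary functor from weighted sets to abelian groups. If a map $B\to B'$ of simplicial weighted sets is a weak equivalence in each weight, then $\Phi(B)\to\Phi(B')$ is a weak equivalence.

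*Proof.* The functor $\Phi$ is a quotient of a direct sum of functors $\mathbb Z[\operatorname{Hom}(Y,-)]$ with $Y$ finite. The kernel is again finitary, so $\Phi$ has a resolution by such sums. The simplicial set $\operatorname{Hom}(Y,B)$ is a finite product of the $B^{(\nu)}$. Thus every term of the resolution sends $B\to B'$ to a weak equivalence. Compare the resulting first-quadrant double complexes. ∎

Taking all weights equal to 1 gives the same statement for pointed sets.

## 3. The nerve of a marked group

Put $I=\{1,\dots,r\}$ and $[n]=\{0,\dots,n\}$. A *marked group* is a group $G$ with normal subgroups $M_1,\dots,M_r$, called its marks. A marked homomorphism sends each mark into the corresponding mark. Subgroups are marked by intersection. Write $M_S=\bigcap_{i\in S}M_i$, with $M_\varnothing=G$.

For $T\subseteq I$, let $N_T(G)_n$ be the group of arrays $a:[n]^T\to G$ such that
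$$a(x)\equiv a(y)\pmod{M_i}\qquad\text{whenever $x$ and $y$ differ only in coordinate $i$.}$$
A monotone map $[n']\to[n]$ acts by precomposition in all coordinates. This makes $N_T(G)$ a simplicial group, whose group of vertices is $G$. Write $N=N_I$. For a simplicial marked group $\mathcal G$, put $N_T(\mathcal G)_n=N_T(\mathcal G_n)_n$. In particular, $N_\varnothing(\mathcal G)=\mathcal G$.

**Lemma 6.** Let $G$ be a marked group or a simplicial marked group, and let $j\notin T$. There is a natural weak equivalence
$$N_{T\cup\{j\}}(G)\longrightarrow N_T(G)/N_T(M_j).$$

*Proof.* An $n$-simplex on the left is a list of $n+1$ elements of $N_T(G)_n$ lying in one coset of $N_T(M_j)_n$. Send it to that coset. This map is surjective. Its kernel is the diagonal of
$$(l,n)\longmapsto\operatorname{Map}\bigl([l],N_T(M_j)_n\bigr),$$
which is contractible in the $l$-direction. ∎

Thus there is a natural exact sequence
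$$\cdots\to\pi_kN_T(M_j)\to\pi_kN_T(G)\to\pi_kN_{T\cup\{j\}}(G)\to\pi_{k-1}N_T(M_j)\to\cdots,\tag{1}$$
ending in a surjection onto $\pi_0N_{T\cup\{j\}}(G)$.

**Lemma 7.** Let $G$ be a (non-simplicial) marked group.

(a) We have $\pi_0N_T(G)=G/\prod_{i\in T}M_i$, and $\pi_kN_T(G)=0$ for $k\ge\max(1,|T|-1)$.

(b) Suppose $r\ge2$. Put $U=\{3,\dots,r\}$, and for $A\le G$ put $\theta(A)=A/(A\cap M_1)(A\cap M_2)$. Naturally in $G$,
$$\pi_{r-2}N(G)\cong\{z\in\theta(M_U): z\text{ becomes trivial in }\theta(M_{U\setminus\{j\}})\text{ for every }j\in U\}.$$

(c) If $W\trianglelefteq G$ contains all the marks, then $\pi_qN(W)\to\pi_qN(G)$ is bijective for $q\ge1$.

*Proof.* (a) The formula for $\pi_0$ follows from (1) by induction. For $|T|\le1$ the higher groups vanish by Lemma 6. For $T=\{i,j\}$ they vanish because $M_j/(M_i\cap M_j)\to G/M_i$ is injective. For larger $T$, use (1) inductively.

(b) For $r=2$ this is (a). For $r\ge3$, (1) and (a) identify $\pi_{r-2}N(G)$ with the kernel of
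$$\pi_{r-3}N_{I\setminus\{r\}}(M_r)\to\pi_{r-3}N_{I\setminus\{r\}}(G).$$
By induction, the source is the subgroup of $\theta(M_U)$ defined by the conditions with $j<r$, and the target embeds in $\theta(M_{U\setminus\{r\}})$. Taking the kernel imposes the condition for $j=r$.

(c) All entries of an array agree modulo $W$. So $N(G)/N(W)$ is the constant simplicial group $G/W$. ∎

**Lemma 8 (substitution).** Let $\lambda_x:G\to G'$, for $x\in[n]^I$, be marked homomorphisms. Suppose that $x\mapsto\lambda_x(g)$ belongs to $N(G')_n$ for every $g$ in a generating set of $G$. Then for every $a\in N(G)_n$, the array $x\mapsto\lambda_x(a(x))$ belongs to $N(G')_n$.

*Proof.* If $x,y$ differ only in coordinate $i$, then $\lambda_x(a(x))\equiv\lambda_x(a(y))\equiv\lambda_y(a(y))$ modulo $M'_i$. ∎

## 4. A connectivity theorem

A *system of arity $r$* is a weighted set $E$, possibly infinite, with equivalence relations $\sim_1,\dots,\sim_r$. We require that every class not containing $*$ has constant weight. Morphisms are weighted maps preserving each relation. Each $E^{(\nu)}$ is then a retract of $E$ as a system.

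The *components* of $E$ are the classes of the equivalence relation generated by all the $\sim_i$. They form a weighted set $C(E)$. Call $E$ *linked* if it has one component. A simplicial system is *connected* if its underlying simplicial set is connected. Its individual terms need not be linked.

Mark $F[E]$ by
$$M_i=\ker\bigl(F[E]\to F[E/{\sim_i}]\bigr).$$
This is the normal closure of the elements $ef^{-1}$ with $e\sim_if$.

Fix an integer $c\ge1$ and put $\bar F[E]=F[E]/F[E]^{\ge c+1}$. Mark it by the images $\bar M_i$ of the $M_i$. Since $E\to E/{\sim_i}$ has a weighted section, $\bar M_i$ is the kernel of $\bar F[E]\to\bar F[E/{\sim_i}]$. Lemma 7(a) gives
$$\pi_0N(F[E])=F[C(E)],\qquad \pi_0N(\bar F[E])=\bar F[C(E)].\tag{2}$$
Simplicial groups are Kan complexes, so applying (2) to the retract $E^{(\nu)}$ gives the following fact.

**(P)** If $e,f\in E^{(\nu)}$ lie in one component of $E$, then a 1-simplex of $N(F[E])$ with all entries in $F[E]^{\ge\nu}$ joins $e$ to $f$.

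**Theorem 9.** The following hold for every $r\ge0$ and all integers $m\ge0$, $w\ge1$ with $c\ge2^{m-2}w$.

**(A$_r$)** If $E$ is a linked system of arity $r$ with weights at most $w$, then $N(F[E])\to N(\bar F[E])$ is $m$-connected.

**(B$_r$)** If $\mathcal E$ is a connected simplicial system of arity $r$ with weights at most $w$, then $N(F[\mathcal E])\to N(\bar F[\mathcal E])$ is $m$-connected.

We induct on $r$, treating all $m$ and $w$ together. Statement (A$_0$) is trivial.

### 4.1. Proof of (B$_0$)

Put $\mathcal F=F[\mathcal E]$ and $Z=\mathcal F^{\ge c+1}$. It suffices to show that $\pi_kZ=0$ for $k\le m-1$.

Let $d_0=\lfloor c/w\rfloor+1$, so that $d_0>2^{m-2}$ and
$$\gamma_{c+1}\mathcal F\subseteq Z\subseteq\gamma_{d_0}\mathcal F.$$
For $d\ge d_0$, Curtis's theorem gives $\pi_k\gamma_d\mathcal F=0$ for $k\le m-1$. The same therefore holds for $\gamma_d\mathcal F/\gamma_{d+1}\mathcal F$.

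By (W1), $(Z\cap\gamma_d\mathcal F)/(Z\cap\gamma_{d+1}\mathcal F)$ is a simplicial direct summand of this quotient. Descending induction from $d=c+1$ to $d=d_0$ proves the claim.

### 4.2. (B$_0$), …, (B$_{r-1}$) imply (A$_r$)

Let $E$ be linked. By (2) and Lemma 7(a), both nerves have $\pi_k=0$ for all $k\ge r-1$. We may therefore assume $m\le r-1$.

Let $\mathcal E$ be the one-dimensional simplicial set with vertex set $E$ and one nondegenerate edge $y_e$ from $*$ to each $e\ne*$. Then $\mathcal E_n$ consists of a copy of $E$ together with degeneracies of the $y_e$. Keep the given structure on $E$. Give $y_e$ and its degeneracies the weight of $e$, and make each of them equivalent only to itself. This defines a connected simplicial system.

**The comparison map for $\mathcal E$ is $m$-connected.** For disjoint $S,T\subseteq I$, let
$$f_{S,T}:N_T(M_S)\to N_T(\bar M_S)$$
be the map induced by $F[\mathcal E]\to\bar F[\mathcal E]$, where $\bar M_S=\bigcap_{i\in S}\bar M_i$. We claim that $f_{S,T}$ is $(m-|S|)$-connected. By Lemma 6, we can apply (C1) to each triple
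$$f_{S\cup\{j\},T},\qquad f_{S,T},\qquad f_{S,T\cup\{j\}}\qquad(j\notin S\cup T).$$

First suppose $S\cup T\ne I$, and induct on $|S|$. The case $S=\varnothing$ is (B$_{|T|}$), applied after forgetting the other relations. The inductive step is the first part of (C1).

Now suppose $S\cup T=I$, and induct on $|T|$. The case $T=\varnothing$ is vacuous because $m-r<0$. The inductive step is the second part of (C1), with the middle map covered by the previous paragraph.

In particular, $f_{\varnothing,I}$ is $m$-connected.

**The comparison map for $E$ is a retract of $f_{\varnothing,I}$.** By (P), there is a pointed simplicial map $h:\mathcal E\to N(F[E])$ that sends each vertex $e$ to $e$, and sends simplices of weight $\nu$ to arrays with entries in $F[E]^{\ge\nu}$. For $x\in[n]^I$, define
$$\lambda_x:F[\mathcal E_n]\to F[E],\qquad \lambda_x(u)=h(u)(x)\quad(u\in\mathcal E_n).$$
This homomorphism preserves the filtration and is the identity on $F[E]$. It is marked, because the marks of $F[\mathcal E_n]$ are the normal closures of those of $F[E]$.

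By Lemma 8, the formula
$$\rho(a)(x)=\lambda_x(a(x))$$
defines a homomorphism $N(F[\mathcal E])_n\to N(F[E])_n$. It is simplicial because $h(\alpha^*u)(x)=h(u)(\alpha x)$ for every monotone map $\alpha$. It restricts to the identity on $N(F[E])$.

The $\lambda_x$ descend to the barred groups. The same formula therefore gives a compatible retraction $N(\bar F[\mathcal E])\to N(\bar F[E])$. This proves (A$_r$).

### 4.3. Adjoining free generators to a linked system

Assume (A$_r$). Fix $q\ge1$ and write $\Pi(G)=\pi_qN(G)$. This is a functor from marked groups to abelian groups, which we apply degreewise to simplicial objects.

If $X$ is a system and $K$ is a weighted set, regard $X\vee K$ as a system in which each non-base element of $K$ is equivalent only to itself.

**Lemma 10.** Let $X$ be a linked system of arity $r$ and let $K$ be a connected simplicial weighted set, both with weights at most $w$. If $c\ge2^{m-2}w$, then
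$$\Pi(F[X\vee K])\to\Pi(\bar F[X\vee K])$$
is $(m-q)$-connected.

*Proof.* Let $W$ and $\bar W$ be the kernels of $F[X\vee K]\to F[K]$ and $\bar F[X\vee K]\to\bar F[K]$. They contain all the marks. By Lemma 7(c), it suffices to study $\Pi(W)\to\Pi(\bar W)$.

*Step 1: restrict to positive conjugators.* The group $W$ is free on the elements $x^g=g^{-1}xg$, for $x\in X\setminus\{*\}$ and $g\in F[K]$. This description is natural in $X$, so it is compatible with each map $X\to X/{\sim_i}$.

Hence $W$ is the free product of copies of $F[X]$ indexed by the set $F[K]$, and its $i$-th mark is the normal closure of the $i$-th marks of the factors. Thus $\Pi(W)=\Psi(F[K])$, where $\Psi$ is a finitary functor of the indexing set.

Let $W^+\le W$ be the free product of the factors indexed by $J[K]$. By the James–Milnor theorem and Lemma 5, $\Pi(W^+)\to\Pi(W)$ is a weak equivalence.

*Step 2: change basis.* For a weighted set $B$, put
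$$X\langle B\rangle=X\vee(X\wedge B),$$
adding weights in the smash product. This is a wedge of copies of $X$ with shifted weights, so it is a linked system. Take $B=\bigvee_{l\ge1}K^{\wedge l}$, and write $[a,u]=a^{-1}a^u$. Define
$$\beta:F[X\langle B\rangle]\to W^+,\qquad x\wedge u_1\wedge\dots\wedge u_l\longmapsto[x,u_1,\dots,u_l]\quad(l\ge0).$$
The commutator is trivial if any entry is $*$. So $\beta$ is natural in $X$ and $K$, and in particular it is simplicial.

By induction on $l$, the displayed commutator equals $z\,x^{u_1\cdots u_l}$, where $z$ is a word in the $x^g$ with $g\in J[K]$ of length less than $l$. This is a triangular change of free basis. Hence $\beta$ is an isomorphism.

Give $W$ the filtration induced from $F[X\vee K]$. The projection to $F[K]$ has a filtered section. Therefore $\bar W=W/W^{\ge c+1}$, and by (W2) the graded Lie ring of $W$ is the kernel of $L(X\vee K)\to L(K)$.

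The map $F[X\langle B\rangle]\to W$ is filtered. By (W2) and Lazard elimination, it is an isomorphism on graded Lie rings. It therefore induces an isomorphism
$$\bar\beta:\bar F[X\langle B\rangle]\to\bar W.$$
Naturality for $X\to X/{\sim_i}$ shows that $\beta$ and $\bar\beta$ identify the marks. Together with Step 1, this reduces the lemma to showing that
$$\Pi(F[X\langle B\rangle])\to\Pi(\bar F[X\langle B\rangle])\tag{3}$$
is $(m-q)$-connected.

*Step 3: move large weights to high degrees.* Each $K^{(\mu)}$ is connected, being a retract of $K$. So $B^{(\nu)}$ is a wedge of smash products of at least $\nu/w$ connected simplicial sets. Its homotopy groups therefore vanish in degrees below $\nu/w$.

Let $B'^{(\nu)}\subseteq\operatorname{Sing}|B^{(\nu)}|$ be the Eilenberg subcomplex of simplices whose faces of dimension below $\nu/w$ are all at the base point. The maps
$$B^{(\nu)}\to\operatorname{Sing}|B^{(\nu)}|\leftarrow B'^{(\nu)}$$
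are weak equivalences. Both sides of (3) are finitary functors of $B$. By Lemma 5, we may replace $B$ by $B'=\bigvee_\nu B'^{(\nu)}$.

In degree $s$, the weights of $B'_s$ are at most $sw$. So the weights of the linked system $X\langle B'_s\rangle$ are at most $(s+1)w$. For $0\le s\le m-q$, we have
$$c\ge2^{m-2}w\ge2^{(m-s)-2}(s+1)w.$$
By (A$_r$), the comparison map for this system is $(m-s)$-connected. Thus (3), with $B'$ in place of $B$, is bijective in degrees $s<m-q$ and surjective in degree $m-q$. Apply (C2). ∎

### 4.4. (A$_r$) implies (B$_r$)

Choosing a representative in each component writes $F[E]$ as $F[X\vee C(E)]$ with $X$ linked. The representatives cannot in general be chosen simplicially. We show that the choice is invisible to $\Pi$.

For a system $E$ and a weighted set $K$, let $G(E,K)\le F[E\vee K]$ be generated by $K$ and by the elements $ef^{-1}$ with $e,f$ in one component of $E$. Give it the induced marks and filtration. Let $\bar G(E,K)$ be its quotient by filtration $c+1$, with the image marks. Both are functors of the pair $(E,K)$.

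Choose a weighted section $\sigma:C(E)\to E$, and write $[e]$ for the component of $e$. Let $X$ be obtained from $E$ by identifying all representatives with $*$, with the equivalence relations generated by those of $E$. Then $X$ is linked.

The map fixing $K$ and sending $e\mapsto e\,\sigma([e])^{-1}$ gives an isomorphism
$$F[X\vee K]\cong G(E,K).\tag{4}$$
Indeed, it is onto, and $E\to X$ induces a left inverse. Both maps preserve marks and filtration, and both are natural in $K$.

Next, $(\mathrm{id},\sigma):E\vee C(E)\to E$ induces
$$\kappa_\sigma:G(E,C(E))\to F[E].$$
Its inverse sends $e$ to $e\,\sigma([e])^{-1}\cdot[e]$, where the last factor is a generator from the summand $C(E)$. Again both maps preserve marks and filtration.

**Lemma 11.** The induced isomorphisms
$$\Pi(G(E,C(E)))\cong\Pi(F[E]),\qquad \Pi(\bar G(E,C(E)))\cong\Pi(\bar F[E])$$
are natural in $E$.

*Proof.* Let $\phi:E\to E'$ be a morphism, with chosen sections $\sigma$ and $\sigma'$. The two composites $G(E,C(E))\to F[E']$ are restrictions of homomorphisms on $F[E\vee C(E)]$. Both homomorphisms equal $\phi$ on $E$. They send a generator $u\in C(E)$ of weight $\nu$ to $\phi(\sigma(u))$ and to $\sigma'(C(\phi)(u))$, respectively.

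These two elements belong to $E'^{(\nu)}$ and lie in one component. Join them by a path $h_u:\Delta^1\to N(F[E'])$ as in (P).

For $\tau\in\Delta^1_n$ and $x\in[n]^I$, let $\lambda_{\tau,x}$ equal $\phi$ on $E$ and send $u$ to $h_u(\tau)(x)$. These homomorphisms preserve marks and filtration. By Lemma 8,
$$(a,\tau)\longmapsto\bigl(x\mapsto\lambda_{\tau,x}(a(x))\bigr)$$
is a pointed simplicial homotopy between the two maps of nerves. The $\lambda_{\tau,x}$ descend to the barred groups, where the same formula applies. ∎

Now let $\mathcal E$ be as in (B$_r$), and put $K=C(\mathcal E)$. It is connected, being a quotient of $\mathcal E$. We apply (C3) to the bisimplicial map
$$N(F[\mathcal E_s])_n\to N(\bar F[\mathcal E_s])_n.$$

For $q=0$, (2) identifies the map on $\pi_0$ with $F[K]\to\bar F[K]$. This is $m$-connected by (B$_0$).

For $q\ge1$, Lemma 11 identifies the map on $\pi_q$ with the diagonal of
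$$\Pi(G(\mathcal E_s,K_l))\to\Pi(\bar G(\mathcal E_s,K_l)).$$
For each fixed $s$, this is $(m-q)$-connected as a simplicial map in $l$, by (4) and Lemma 10. By (C2) and (C3), its diagonal is also $(m-q)$-connected.

The hypotheses of (C3) therefore hold for every $q$. This proves (B$_r$) and completes the proof of Theorem 9. ∎

## 5. Covers and extensions

### Proof of Theorem 1

Catalan-derivability clearly implies $c$-derivability. We prove the converse for $c\ge\max(1,2^{r-3})$ by induction on $r\ge2$. Suppose $t$ is $c$-derivable.

*Reduction to a linked system.* Abelianizing gives $\mathbf 1_t=\sum_hz_h\mathbf 1_h$ with $z_h\in\mathbb Z$. For any $i$, the sum of the $z_h$ over a component of $H$ is 1 if that component contains $t_i$, and 0 otherwise. So all vertices of $t$ lie in one component. Sending the vertices outside it to 1, we may assume that $H$ is connected and has no isolated vertices.

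Choose a base edge $h_0$. Regard $H$ as a linked system with all weights 1, where $\sim_i$ means agreement in coordinate $i$. Put $F=F[H]$, so that $\bar F=F/\gamma_{c+1}F$. Let $p_i:F\to F[V_i]$ be the projection, with $V_i$ pointed at $(h_0)_i$.

It suffices to find $v\in F$ with $p_i(v)=t_i$ for all $i$. Indeed, the substitutions $a\mapsto a\,(h_0)_i^{-1}$ for $a\in V_i$ then give
$$th_0^{-1}\in\langle hh_0^{-1}:h\in H\rangle.$$

*The obstruction.* For each $j$ there is $u_j\in F$ with $p_i(u_j)=t_i$ for all $i\ne j$. This follows from surjectivity of the $p_i$ when $r=2$, and from the induction hypothesis when $r\ge3$. With $U=\{3,\dots,r\}$, put
$$g=u_1^{-1}u_2\in M_U.$$
We claim that $g$ is trivial in $\theta(M_U)$. For $r=2$ this holds because $F=M_1M_2$.

Let $r\ge3$. For $j\in U$,
$$g=(u_1^{-1}u_j)(u_j^{-1}u_2)\in(M_{U\setminus\{j\}}\cap M_2)(M_{U\setminus\{j\}}\cap M_1).$$
By Lemma 7(b), $g$ defines a class in $\pi_{r-2}N(F)$.

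Since $t$ is $c$-derivable, some $u\in F$ satisfies $p_i(u)\equiv t_i$ modulo $\gamma_{c+1}F[V_i]$ for all $i$. In $\bar F$ we therefore have
$$g=(u_1^{-1}u)(u^{-1}u_2)\in(\bar M_U\cap\bar M_2)(\bar M_U\cap\bar M_1).$$
So the class of $g$ vanishes in $\pi_{r-2}N(\bar F)$. By (A$_r$) with $m=r-1$ and $w=1$, the map $\pi_{r-2}N(F)\to\pi_{r-2}N(\bar F)$ is injective. This proves the claim.

Write $g=ab$ with $a\in M_U\cap M_2$ and $b\in M_U\cap M_1$. Then $v=u_1a=u_2b^{-1}$ satisfies $p_i(v)=t_i$ for every $i$. ∎

### Proof of Theorem 2

We use the Catalan polymorphism theorem of [4], also stated in [5, §6]. It says that a relation preserved by a Mal'tsev operation is preserved by operations $\varphi_1,\varphi_3,\varphi_5,\dots$ such that $\varphi_1(x)=x$ and deleting two adjacent equal arguments does not change the value.

Regard $R$ as a hypergraph on $r$ disjoint copies of $D$. Applying these operations in the extension shows that $R$ contains every tuple of $D^r$ that is Catalan-derivable from $R$.

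Let $c=2^{r-3}$ and $\Gamma_0=F(D)/\gamma_{c+1}F(D)$. Let $S_0\le\Gamma_0^r$ be generated by $R$. Theorem 1 gives $S_0\cap D^r=R$.

By Mal'cev's theorem [12], every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index. Apply this to $S_0\le\Gamma_0^r$ and to $1\le\Gamma_0$. Since $D$ is finite, we obtain a finite-index subgroup $\Lambda\trianglelefteq\Gamma_0$ such that $D$ injects into $\Gamma=\Gamma_0/\Lambda$ and $S_0\Lambda^r$ avoids $D^r\setminus R$. The image $S$ of $S_0$ in $\Gamma^r$ is the required extension.

Finally, each constraint of a non-redundant instance, read as an $S$-constraint, defines a subgroup of $\Gamma^n$. The successive intersections of these subgroups strictly decrease, as the non-redundancy witnesses show. Hence $\mathrm{NRD}(R,n)\le n\log_2|\Gamma|$. ∎

### Proof of Corollary 3

By the preceding proof, $R$ has a Mal'tsev extension exactly when no tuple outside $R$ is Catalan-derivable from it. So both problems reduce to polynomially many tests of whether $t\in G$, where $G$ is a subgroup of $P/\gamma_{c+1}P$ given by generators and $c$ is constant.

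Store elements as tuples of Magnus series truncated above degree $c$. At stage $j=1,\dots,c$, we have generators of $G_j=G\cap\gamma_j$ and a target in $\gamma_j$. Solve an integer linear system in $\gamma_j/\gamma_{j+1}$ to move the target into $\gamma_{j+1}$ by an element of $G_j$. Reject if this is impossible.

The group $G_{j+1}$ is generated by two families:

- the products of powers of the current generators given by a basis of their integer relations in $\gamma_j/\gamma_{j+1}$;
- their iterated commutators of lengths $2,\dots,c$.

Accept if all stages succeed. Powers are computed by the binomial formula, so each stage takes polynomial time and increases the size of the data polynomially. There are only $c$ stages. ∎

## 6. Exponential class is necessary

*Proof of Theorem 4.* Adams [1, Theorem 1.7] proved that, for some $k$, the Moore space $Y=S^{2k-1}\cup_3e^{2k}$ admits a map $A:\Sigma^4Y\to Y$ inducing an isomorphism on reduced complex K-theory $\widetilde K^0\cong\mathbb Z/3$.

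Let $A^s:\Sigma^{4s}Y\to Y$ be the $s$-fold iterate. Let $\alpha$ be its restriction to the bottom sphere $S^d$, where $d=2k-1+4s$. Then $\Sigma\alpha$ is not null-homotopic. Otherwise $\Sigma^2A^s$ would factor through the top sphere, whose K-theory is torsion-free, and would induce zero on $\mathbb Z/3$.

*The class of $\alpha$ dies in a solvable quotient.* Put $X_j=\operatorname{Sing}(\Sigma^{4j}Y)$, with maps $X_j\to X_{j-1}$ induced by $A$. The abelianization of $F[X_{j-1}]$ is an Eilenberg–Mac Lane complex $K(\mathbb Z/3,\,2k-1+4(j-1))$. The reduced cohomology of $X_j$ vanishes in that degree. So the composite
$$X_j\to F[X_{j-1}]\to F[X_{j-1}]^{\mathrm{ab}}$$
is null-homotopic as a pointed map.

By homotopy lifting, $X_j\to F[X_{j-1}]$ is pointed-homotopic to a map into the commutator subgroup. Extend these homotopies multiplicatively and compose them. It follows that $F[X_s]\to\mathcal F:=F[X_0]$ is homotopic to a homomorphism into the $s$-th derived subgroup $\mathcal F^{(s)}$.

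Represent $\alpha$ by a $d$-simplex $b$ of $X_0$ whose faces are all $*$. By the James–Milnor theorem, its class in $\pi_d\mathcal F$ is nonzero. Its class in $\pi_d(\mathcal F/\mathcal F^{(s)})$ is zero, because it comes from $F[X_s]$. Thus:

1. no element of $\mathcal F_{d+1}$ has the tuple of faces $(b,1,\dots,1)$;
2. some $z\in\mathcal F_{d+1}$ has this tuple of faces modulo $\mathcal F^{(s)}$.

*The relation.* Let $H$ consist of $o=(*,\dots,*)$ and the tuples of faces of the finitely many simplices occurring in $z$. Let $D$ consist of their entries and $b$. Put
$$r=d+2,\qquad t=(b,*,\dots,*),\qquad R=D^r\cap\langle H\rangle,$$
where $\langle H\rangle\le F(D)^r$. This subgroup is a Mal'tsev extension of $R$. By statement 1, $t\notin R$.

Suppose $D\subseteq\Gamma$, where $\Gamma$ has derived length at most $s$, and let $S\subseteq\Gamma^r$ be a coset containing $R$. Then $So^{-1}$ is a subgroup containing every $ho^{-1}$ with $h\in H$.

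Define $\mathcal F_d\to\Gamma$ by $x\mapsto x\cdot{*}^{-1}$ for $x\in D$, sending all other generators to 1. This map kills $\mathcal F_d^{(s)}$. Applying it to the faces of $z$ and using statement 2 gives $to^{-1}\in So^{-1}$. Hence $t\in S$, and $S$ is not an extension of $R$.

The arity is $4s+2k+1$, so we may take $r_0=2k+1$. For larger $r$, append copies of $*$ to $t$ and to the tuples of $H$ before defining $R$. ∎
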